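\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{rem}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hn}{H^2_{\mathbb C^n}}
\newcommand{\Ln}{L^2_{\mathbb C^n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\bf A short proof of Abrahamse's Theorem\\ for matrix-valued symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curto, Hwang and Lee proved that a subnormal block Toeplitz operator with bounded type symbol is normal or analytic, provided that the symbol satisfies a left coprimeness condition. We give a short proof of their theorem, in its full form for hyponormal operators. If $q$ is the quadratic form of the self-commutator, we show that the nonnegative sequence $q(z^kf)$ is nondecreasing and tends to zero. The proof uses neither Cowen's theorem, nor commutant lifting, nor Hankel operators. With one determinant argument added, it also gives the later and more general version for symbols with a tensored-scalar singularity.
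\end{abstract}

\section{Introduction}

\noindent
Normality and hyponormality of a Toeplitz operator can be read off from its symbol, but no such description is known for subnormality. One of the main results in this direction is Abrahamse's Theorem \cite{Ab}, which R.E. Curto, I.S. Hwang and W.Y. Lee extended to matrix-valued symbols in \cite[Theorem 3.5]{CHL1}. Their proof passes through the symbol characterization of hyponormality, and hence through the commutant lifting theorem. In this paper we prove their theorem directly, by following a single Fourier coefficient. Apart from elementary Hilbert space facts, the only tool is the Beurling-Lax-Halmos Theorem, and it serves only to restate coprimeness as the density of a subspace.

We first fix the terminology. A bounded operator $T$ on a Hilbert space is {\it hyponormal} if $[T^*,T]:=T^*T-TT^*\ge 0$, and {\it subnormal} if it is the restriction of a normal operator to an invariant subspace. If $\left[\begin{smallmatrix}T&X\\0&Y\end{smallmatrix}\right]$ is normal, then $[T^*,T]=XX^*$ and $X^*T=YX^*$. Therefore
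\begin{equation}\label{sub}
T\ \text{is subnormal}\ \Longrightarrow\ T\ \text{is hyponormal and}\ \ker[T^*,T]\ \text{is invariant under}\ T.
\end{equation}

All function spaces are taken on the unit circle $\mathbb T$, with normalized Lebesgue measure. We write $P$ for the orthogonal projection of $\Ln$ onto the Hardy space $\Hn$, and $P^\perp:=I-P$. The norm of $\Ln$ is $\|\cdot\|$, that of $\mathbb C^n$ is $|\cdot|$, and $e_1,\dots,e_n$ is the standard basis of $\mathbb C^n$. For $\Phi\in L^\infty_{M_n}$, the {\it block Toeplitz operator} $T_\Phi$ acts on $\Hn$ by $T_\Phi f:=P(\Phi f)$, so that $T_\Phi^*=T_{\Phi^*}$. It is called {\it analytic} if $\Phi\in H^\infty_{M_n}$. We decompose
$$
\Phi=\Phi_-^*+\Phi_+,\qquad \Phi_+\in H^2_{M_n},\quad \Phi_-\in zH^2_{M_n}.
$$
The symbol $\Phi$ is of {\it bounded type} if its entries are quotients of $H^\infty$-functions. Equivalently, $\omega\Phi\in H^\infty_{M_n}$ for some scalar inner function $\omega$.

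A function $\Delta\in H^\infty_{M_{n\times m}}$ is {\it inner} if $\Delta^*\Delta=I_m$ a.e. It is a {\it left inner divisor} of $F\in H^2_{M_n}$ if $F\in\Delta H^2_{M_{m\times n}}$, that is, if the columns of $F$ lie in $\Delta H^2_{\mathbb C^m}$. Two functions in $H^2_{M_n}$ are {\it left coprime} if all their common left inner divisors are unitary constants.

\bigskip
\noindent{\bf The Beurling-Lax-Halmos Theorem} (cf. \cite{Ni}). {\it Every nonzero closed subspace $M\subseteq\Hn$ with $zM\subseteq M$ equals $\Delta H^2_{\mathbb C^m}$ for some $m\le n$ and some inner $\Delta\in H^\infty_{M_{n\times m}}$.}
\bigskip

Section 2 reviews the earlier proofs and records what we borrow. Section 3 contains the complete proof of the main theorem. Section 4, which is not needed for that proof, shows that the same method reaches the later generalizations.

\section{Halmos's Problem 5 and the earlier proofs}

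\noindent
The fifth of P.R. Halmos's ten problems \cite{Hal} asked whether a subnormal Toeplitz operator on $H^2$ must be normal or analytic. C. Cowen and J. Long \cite{CoL} found a counterexample in 1984. Before that, M.B. Abrahamse had settled the bounded type case.

\bigskip
\noindent{\bf Abrahamse's Theorem} (\cite{Ab}). {\it Let $\phi\in L^\infty$, with $\phi$ or $\overline\phi$ of bounded type. A hyponormal $T_\phi$ that leaves $\ker[T_\phi^*,T_\phi]$ invariant is normal or analytic.}
\bigskip

For matrix-valued symbols some further hypothesis is necessary: the operator $T_{z+\overline z}\oplus T_z$ is subnormal, but neither normal nor analytic (cf. \cite{ACHLP}). The hypothesis in \cite{CHL1} is left coprimeness, as in Theorem \ref{main} below.

The proof in \cite{CHL1} begins by placing a shift-invariant subspace inside the kernel of the self-commutator. It then applies the matrix version of Cowen's theorem \cite{Co}, due to C. Gu, J. Hendricks and D. Rutherford \cite{GHR}, to obtain a contractive $K\in H^\infty_{M_n}$ with $\Phi-K\Phi^*\in H^\infty_{M_n}$. The self-commutator is factored through $K$, and the closed range of a Hankel operator is identified with a model space. Finally, an invertible outer function is constructed in a scalar model space and used to prove that $K$ is inner, and then that it is constant.

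Later work has enlarged the class of symbols. Extensions appear in \cite{CHL2} and \cite{CHKL}. The memoir \cite[Theorem 7.3]{CHL3} treats symbols with a tensored-scalar singularity, after developing a theory of coprime factorizations and of products of Hankel operators. In \cite[Theorem 2.1]{ACHLP} the hypothesis on the analytic part is removed by a reduction to the theorem of \cite{CHL1}. N. Bala and P. Pandey \cite{BP} adapt the proof in \cite{CHL1}, including the analysis of $K$, to operator-valued normal symbols.

We keep the opening move of \cite{CHL1}: STEP 2 below is a condensed form of STEP 1 there. Everything involving $K$ is replaced by the monotonicity argument of Lemma \ref{key}, which we have not found in the literature. Its closest relative is a normality criterion in \cite[Chapter 7]{CHL3}, which is stated in terms of tensored-scalar singularities. The other ingredients are familiar. Identity \eqref{step} is a form of the shift computation of A. Brown and P.R. Halmos \cite{BH} (see \cite{GZ} for the block case). The limit \eqref{limit} is the basic one for asymptotic Toeplitz operators \cite{BaH}. The trace argument in Lemma \ref{trace} is the one by which \cite{GHR} shows that a hyponormal $T_\Phi$ has a normal symbol.

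\section{A short proof of Abrahamse's Theorem for matrix-valued symbols}

\noindent
Given $\Phi\in L^\infty_{M_n}$, put
$$
D:=[T_\Phi^*,T_\Phi],\qquad q(f):=\langle Df,f\rangle=\|P(\Phi f)\|^2-\|P(\Phi^*f)\|^2\qquad(f\in\Hn).
$$
For $u\in\Ln$, let $r(u):=\widehat u(-1)\in\mathbb C^n$ be the coefficient of $\overline z$ in $u$. By Parseval's identity, $\|P(zu)\|^2=\|Pu\|^2+|r(u)|^2$ and $\|P(z^ku)\|\to\|u\|$. Hence
\begin{align}
q(zf)-q(f)&=|r(\Phi f)|^2-|r(\Phi^*f)|^2,\label{step}\\
\lim_{k\to\infty}q(z^kf)&=\|\Phi f\|^2-\|\Phi^*f\|^2.\label{limit}
\end{align}
Our first lemma shows that this limit is zero.

\begin{lem}\label{trace}
Suppose that $T_\Phi$ is hyponormal and that $\omega\Phi^*\in H^\infty_{M_n}$ for a scalar inner function $\omega$. Then $\omega\Hn\subseteq\ker D$, $\ \omega\Phi\in H^\infty_{M_n}$, and $\|\Phi f\|=\|\Phi^*f\|$ for all $f\in\Hn$.
\end{lem}

\begin{proof}
For $h\in H^2$ and $1\le j\le n$,
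$$
0\le q(\omega he_j)=\|P(\omega\Phi he_j)\|^2-\|\Phi^*he_j\|^2\le\|\Phi he_j\|^2-\|\Phi^*he_j\|^2 .
$$
The sum over $j$ of the right-hand sides is $\int_{\mathbb T}|h|^2\tr(\Phi^*\Phi-\Phi\Phi^*)=0$, so both inequalities are equalities. Since $D\ge0$, the first equality gives $\omega he_j\in\ker D$. The second, with $h=1$, gives $\omega\Phi e_j\in\Hn$. This proves the first two assertions, and they yield $0=q(\omega f)=\|\Phi f\|^2-\|\Phi^*f\|^2$.
\end{proof}

The next lemma is the key observation.

\begin{lem}\label{key}
Under the hypotheses of Lemma \ref{trace}, suppose that there is a set $M\subseteq\ker D$ with $zM\subseteq M$ and $r(\Phi^*M)=\mathbb C^n$. Then $T_\Phi$ is normal.
\end{lem}

\begin{proof}
Given $f\in\Hn$, choose $g\in M$ with $r(\Phi^*g)=r(\Phi^*f)$. Since $D$ is self-adjoint and annihilates both $g$ and $zg$, identity \eqref{step} gives
$$
q(zf)-q(f)=q\bigl(z(f-g)\bigr)-q(f-g)=\bigl|r\bigl(\Phi(f-g)\bigr)\bigr|^2\ge0 .
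$$
This holds for every $f$. Hence, by \eqref{limit} and Lemma \ref{trace},
$$
0\le q(f)\le q(zf)\le q(z^2f)\le\cdots\le\lim_{k\to\infty}q(z^kf)=0 .
$$
Thus $q=0$, and so $D=0$.
\end{proof}

We can now prove the theorem of Curto, Hwang and Lee.

\begin{thm}[{\cite[Theorem 3.5]{CHL1}}]\label{main}
Let $\Phi\in L^\infty_{M_n}$, with $\Phi$ and $\Phi^*$ of bounded type, have the representation
\begin{equation}\label{rep}
\Phi_+=\theta_0\theta_2A^*,\qquad \Phi_-=\theta_2B^*,
\end{equation}
where $\theta_0,\theta_2$ are scalar inner functions and $A,B\in H^2_{M_n}$. Suppose that each of $A$ and $B$ is left coprime with $\theta_2I_n$, and that
\medskip

{\rm (i)} $T_\Phi$ is hyponormal;

{\rm (ii)} $T_\Phi$ leaves $\ker[T_\Phi^*,T_\Phi]$ invariant.
\medskip

\noindent
Then $T_\Phi$ is normal or analytic. By \eqref{sub}, this applies in particular when $T_\Phi$ is subnormal.
\end{thm}

\begin{proof}
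Put $\omega:=\theta_0\theta_2$. By \eqref{rep}, the bounded functions
$$
A_1:=\omega\Phi^*=A+\theta_2\theta_0\Phi_-\qquad\text{and}\qquad B_1:=\theta_2\Phi=B+\theta_2\Phi_+
$$
are analytic. If $\theta_2$ is constant, then $\Phi\in H^\infty_{M_n}$ and we are done. Assume that it is not. We check in three steps that Lemma \ref{key} applies to $M:=\theta_0\Hn$.

\medskip
STEP 1: {\it Both $A_1\Hn+\theta_2\Hn$ and $B_1\Hn+\theta_2\Hn$ are dense in $\Hn$.}

By the Beurling-Lax-Halmos Theorem, the closure of the first space is $\Delta H^2_{\mathbb C^m}$ with $\Delta$ inner. It contains the columns of $\theta_2I_n$ and those of $A=A_1-\theta_2\theta_0\Phi_-$. So $\Delta$ is a common left inner divisor of $A$ and $\theta_2I_n$, and is therefore a unitary constant. The same argument applies to $B$.

\medskip
STEP 2: {\it $M\subseteq\ker D$.}

By Lemma \ref{trace} and (ii), $\ker D$ contains
$$
T_\Phi(\omega\Hn)+\omega\Hn=\theta_0\bigl(B_1\Hn+\theta_2\Hn\bigr).
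$$
This space is dense in $M$ by STEP 1, and $\ker D$ is closed.

\medskip
STEP 3: {\it $r(\Phi^*M)=\mathbb C^n$.}

The continuous linear map $\rho:\Hn\to\mathbb C^n$, $\rho(u):=r(\overline{\theta}_2u)$, vanishes on $\theta_2\Hn$. It is onto, because $\widehat{\theta}_2(k)\ne0$ for some $k\ge1$, and $\rho(z^{k-1}x)=\overline{\widehat\theta_2(k)}\,x$ for $x\in\mathbb C^n$. By STEP 1, the subspace $\rho(A_1\Hn)$ is dense in $\mathbb C^n$, and so equals $\mathbb C^n$. Since $\overline\theta_2A_1=\theta_0\Phi^*$, this subspace is $r(\Phi^*M)$.

\medskip
As $zM\subseteq M$, Lemma \ref{key} shows that $T_\Phi$ is normal.
\end{proof}

\begin{rem}
In \cite{CHL1} the hypothesis is worded as the left coprimeness of $A$, $B$ and $\theta_2I_n$. It is used there, and restated in \cite[Lemma 1.1]{ACHLP}, in the sense of Theorem \ref{main}. The mere absence of a divisor common to all three would not suffice, by the example in \cite[Remark 3.7]{CHL1}.
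\end{rem}

\begin{rem}
The proof applies to any representation \eqref{rep}, minimal or not. That the minimal representation has this form, which is \cite[Lemma 3.1]{CHL1}, also follows from Lemma \ref{trace}. Indeed, let $\theta_1$ and $\theta_2$ be the least inner functions for which $\theta_1\Phi^*$ and $\theta_2\Phi$ are analytic. If $T_\Phi$ is hyponormal, the lemma shows that $\theta_1\Phi$ is analytic, so $\theta_2$ divides $\theta_1$.
\end{rem}

\section{Symbols with a tensored-scalar singularity}

\noindent
For $\Psi\in L^\infty_{M_n}$, let
$$
L(\Psi):=\{f\in\Hn:\ \Psi f\in\Hn\},
$$
which is the kernel of the Hankel operator with symbol $\Psi$. Following \cite{CHL3}, we say that $\Psi$ has a {\it tensored-scalar singularity} if $L(\Psi)\subseteq\theta\Hn$ for some nonconstant scalar inner function $\theta$.

We work over the nonzero commutative ring $R:=H^\infty/\theta H^\infty$, and write $\equiv$ for entrywise congruence modulo $\theta H^\infty$. An element $d\in R$ is {\it regular} if $cd=0$ implies $c=0$. We need a classical fact of N.H. McCoy (cf. \cite{Mc}), and include its standard proof.

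\begin{lem}\label{mccoy}
If an $n\times n$ matrix $C$ over $R$ is injective on $R^n$, then $\det C$ is regular.
\end{lem}

\begin{proof}
Suppose that $c\det C=0$ with $c\ne0$. Choose a minor $\mu$ of largest order $k$ with $c\mu\ne0$, where the minor of order $0$ is $1$. Then $k<n$. Add one more column to the submatrix defining $\mu$. Let $v\in R^n$ consist of the $k\times k$ minors of the resulting $k\times(k+1)$ matrix, with alternating signs, and of zeros in the other positions. Each entry of $Cv$ is either zero or, up to sign, a minor of order $k+1$. Thus $C(cv)=0$, whereas $cv\ne0$.
\end{proof}

\begin{thm}[{\cite[Theorem 7.3]{CHL3}}]\label{tensor}
Let $\Phi\in L^\infty_{M_n}$ have a tensored-scalar singularity, and let $\Phi^*$ be of bounded type. If {\rm (i)} and {\rm (ii)} of Theorem \ref{main} hold, then $T_\Phi$ is normal.
\end{thm}

\begin{proof}
Let $L(\Phi)\subseteq\theta\Hn$ with $\theta$ nonconstant, and choose an inner $\omega$ with $\omega\Phi^*$ analytic. By Lemma \ref{trace}, $\|\Phi f\|=\|\Phi^*f\|$ on $\Hn$, and hence on the dense subspace $\bigcup_k\overline z^{\,k}\Hn$ of $\Ln$. Therefore $\Phi^*\Phi=\Phi\Phi^*$ a.e., and
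$$
0\le q(f)=\|P^\perp(\Phi^*f)\|^2-\|P^\perp(\Phi f)\|^2\qquad(f\in\Hn).
$$
It follows that $L(\Phi^*)\subseteq L(\Phi)\cap\ker D$. The spaces $L(\Phi^*)$ and $L(\Phi)$ are closed and shift-invariant, contain $\omega\Hn$, and lie in $\theta\Hn$. Thus
$$
L(\Phi^*)=\Delta_1\Hn,\qquad L(\Phi)=\Delta_2\Hn,
$$
where $\Delta_1,\Delta_2$ are square inner functions with $\Delta_1\equiv\Delta_2\equiv0$. Put $C_1:=\Phi^*\Delta_1$ and $C_2:=\Phi\Delta_2$; both belong to $H^\infty_{M_n}$.

Suppose that $v\in H^\infty_{\mathbb C^n}$ and $C_1v\equiv0$. Then $\overline\theta\Delta_1v$ and $\Phi^*(\overline\theta\Delta_1v)=\overline\theta C_1v$ are both analytic, so $\overline\theta\Delta_1v\in\Delta_1\Hn$. Hence $v\equiv0$. The same argument applies to $C_2$. By Lemma \ref{mccoy}, $\det C_1$ and $\det C_2$ are regular in $R$.

Now let $M:=\Phi L(\Phi^*)=T_\Phi L(\Phi^*)$. Then $zM\subseteq M$, and $M\subseteq\ker D$ by (ii). Moreover,
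$$
\Phi^*M=\Phi\Phi^*\Delta_1\Hn=\Phi C_1\Hn .
$$
Let $x$ be a constant row vector that annihilates the subspace $r(\Phi^*M)$. Testing on the functions $z^ke_j$ $(k\ge0)$ shows that $x\Phi C_1$ is analytic. Multiplying on the right by $\adj C_1$, we see that $(\det C_1)\,x\Phi$ is analytic. Multiplying next by $\Delta_2\equiv0$ gives $(\det C_1)\,xC_2\equiv0$, and multiplying by $\adj C_2$ gives
$$
(\det C_1)(\det C_2)\,x\equiv0 .
$$
Thus $x\equiv0$, and so $x=0$ because $\theta$ is nonconstant. Hence $r(\Phi^*M)=\mathbb C^n$, and Lemma \ref{key} completes the proof.
\end{proof}

We thus recover \cite[Theorem 2.1]{ACHLP}, which contains \cite[Corollary 3.8]{CHL1}.

\begin{cor}
Theorem \ref{main} remains true without the assumption that $A$ and $\theta_2I_n$ are left coprime.
\end{cor}

\begin{proof}
We may assume that $\theta:=\theta_2$ is nonconstant. By STEP 1 above, applied to $B$ alone, $B_1\Hn+\theta\Hn$ is dense in $\Hn$, where $B_1=\theta\Phi$. If $v$ is a row of $H^\infty$-functions with $vB_1\equiv0$, then $v$ multiplies this dense subspace into $\theta H^2$, so $v\equiv0$. By Lemma \ref{mccoy}, applied to the transpose, $\det B_1$ is regular in $R$.

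Write $L(\Phi)=\Delta H^2_{\mathbb C^m}$ with $\Delta$ inner. Then $B_1\Delta=\theta(\Phi\Delta)\equiv0$, so $(\det B_1)\Delta\equiv0$, and hence $\Delta\equiv0$. Thus $L(\Phi)\subseteq\theta\Hn$, and Theorem \ref{tensor} applies.
\end{proof}

\end{document}
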